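\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pk}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\GZ}{\mathcal{GZ}}
\newcommand{\Ok}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\w}{\wedge}
\newcommand{\di}{\diamond_Y}
\newcommand{\bl}{\bullet_L}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Local intersection numbers and the normal cone]
{Local intersection numbers and deformation to the normal cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

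\begin{document}

\begin{abstract}
Andersson, Samuelsson Kalm and Wulcan constructed two products of
generalized cycles that have the local intersection numbers as
multiplicities: $\di$ on any complex manifold $Y$, and $\bl$, which
obeys a B\'ezout inequality, on a manifold with a very ample line bundle
$L$. We give a short common proof of their two main theorems. It rests on
the observation that the parameter in the usual regularization of a
Monge-Amp\`ere product is the parameter of the deformation to the normal
cone.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu_1$ and $\mu_2$ be cycles of pure dimension on an $n$-dimensional
complex manifold $Y$, and put
\begin{equation}\label{notation}
V=|\mu_1|\cap|\mu_2|,\qquad d=\dim\mu_1+\dim\mu_2,\qquad \rho=d-n.
\end{equation}
When $\dim V=\rho$ the intersection is called proper, and it is described
by one cycle $\mu_1\cdot_Y\mu_2$. When $V$ is larger, the global and the
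local information are carried by different objects. Globally there is the
Fulton-MacPherson class $\mu_1\cdot_Y\mu_2$ in the Chow group of $V$,
\cite{Fult}, and in projective space there are the closely related
St\"uckrad-Vogel cycles, see \cite{gast}. Locally there are Tworzewski's
numbers $\epsilon_\ell(\mu_1,\mu_2,x)$, \cite{Twor}.

Andersson, Eriksson, Samuelsson Kalm, Wulcan and Yger,
\cite{aeswy1,aeswy2}, enlarged the group of cycles to a group $\B(Y)$ of
generalized cycle classes, and found a product $\bullet$ on $\B(\Pk^M)$ that
carries both kinds of information. Andersson, Samuelsson Kalm and Wulcan,
\cite{asw}, then treated other manifolds. The purpose of this note is to
give a simpler proof of their two main theorems. We use \eqref{notation}
also for classes in $\B(Y)$, and write $\mu_\ell$ for the
$\ell$-dimensional part of a product $\mu$.

\begin{thm}\label{main1}
On every complex manifold $Y$ there is a commutative $\Z$-bilinear product
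$\di\colon\B(Y)\times\B(Y)\to\B(Y)$ such that:

\smallskip\noindent
(i) The Zariski support of $\mu_1\di\mu_2$ is contained in $V$.

\smallskip\noindent
(ii) $\mult_x(\mu_1\di\mu_2)_\ell=\epsilon_\ell(\mu_1,\mu_2,x)$ for all
$x$ and $\ell$.

\smallskip\noindent
(iii) For properly intersecting cycles, $\mu_1\di\mu_2=\mu_1\cdot_Y\mu_2$.

\smallskip\noindent
(iv) For cycles of pure dimension, $(\mu_1\di\mu_2)_\rho$ and the Chow
class $\mu_1\cdot_Y\mu_2$ have the same image in $\widehat H^{*,*}(V)$.
\end{thm}

For $Y$ compact and $\mu\in\B_k(Y)$ put $\deg_L\mu=\int_Y c_1(L)^k\w\mu$,
and extend $\deg_L$ additively.

\begin{thm}\label{main2}
Let $i\colon Y\to\Pk^M$ be an embedding of a projective manifold, let
$L=i^*\Ok(1)$, and define $\bl$ on $\B(Y)$ by
$i_*(\mu_1\bl\mu_2)=i_*\mu_1\bullet i_*\mu_2$. Then:

\smallskip\noindent
(i) The product $\bl$ is commutative and $\Z$-bilinear, and it depends on
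$i$ only through $L$.

\smallskip\noindent
(ii) The Zariski support of $\mu_1\bl\mu_2$ is contained in $V$.

\smallskip\noindent
(iii) $\mult_x(\mu_1\bl\mu_2)_\ell=\epsilon_\ell(\mu_1,\mu_2,x)$ for all
$x$ and $\ell$.

\smallskip\noindent
(iv) The product of effective classes is effective and satisfies
$$
\deg_L(\mu_1\bl\mu_2)\le\deg_L\mu_1\cdot\deg_L\mu_2.
$$

\noindent
(v) For properly intersecting cycles, all components of
$\mu_1\bl\mu_2-\mu_1\cdot_Y\mu_2$ have dimension less than $\rho$, and its
multiplicities vanish.
\end{thm}

In \cite{asw} a class is effective if it contains a positive current. We
read this as strongly positive. Some such reading is necessary:
Example~\ref{weak} shows that Theorem~\ref{main2}~(iv) is false when both
factors are only weakly positive. The intermediate cases are covered by our
proof, see Section~\ref{effective}.

\smallskip
In \cite{asw} the product $\di$ is obtained by gluing local Monge-Amp\`ere
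currents, through a comparison of metrics on normal bundles that builds on
\cite{HSK}. Its properties are deduced from the computation of Segre
classes of regular embeddings, \cite[Proposition~1.4]{aeswy1}, and from
the comparison of two Gysin mappings,
\cite[Theorem~1.3 and Proposition~5.8]{aeswy2}. Theorem~\ref{main2}
requires in addition a comparison of joins and products,
\cite[Proposition~7.1]{aeswy2}, a van~Gastel formula,
\cite[Corollary~9.9]{aeswy1}, an inversion lemma, and the main theorem of
\cite{aeswy2}.

None of these results is used here. The local intersection numbers are
defined by means of the forms $dd^c\log(|x-y|^2+\varepsilon)$. If we write
$\varepsilon=|t|^2$, these forms become the slices of one smooth form on
the blowup of $\{x=y,\ t=0\}$. Letting $t\to0$ moves $\mu_1\times\mu_2$ to
a generalized cycle $\Theta$ on the exceptional divisor, which is a
$\Pk^n$-bundle $p\colon E\to Y$. No metric enters, so there is nothing to
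glue. The two products are
\begin{equation}\label{both}
\mu_1\di\mu_2=p_*\big(c(Q)\w\Theta\big),\qquad
\mu_1\bl\mu_2=\sum_{k\ge0}p_*\big(c_1(\Ok_E(1)\otimes p^*L)^k\w\Theta\big),
\end{equation}
where $Q$ is the tautological quotient bundle, and where in the second
formula the $t$-line is twisted by $L$. Each assertion of the two theorems
can be read off from \eqref{both} in a few lines.

The geometry is classical. The deformation to the normal cone, the use of
$Q$, and the join as a $\Pk^1$-bundle are all in
\cite[Chapters~5, 6 and 8]{Fult}. Limits of currents under this deformation
are the tangent currents of Dinh and Sibony, \cite{DS}, which are compared
with Monge-Amp\`ere products in \cite{KV,Ahn}. Cibotaru, Grandjean and
Lawson, \cite{CGL}, compute similar limits for graphs of holomorphic
sections. What we add is that this deformation acts on $\B$-classes and
yields both theorems directly.

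\smallskip
Section~\ref{prel} contains the definitions. We construct $\Theta$ in
Section~\ref{spec}, and prove Theorems~\ref{main1} and \ref{main2} in
Sections~\ref{disec} and \ref{blsec}, respectively.
Section~\ref{examples} contains two examples.

\section{Preliminaries}\label{prel}

From \cite{aeswy1,aeswy2} we take only the definitions and the formal
properties listed in this section. We identify cycles with their Lelong
currents, and $\Pk(F)$ is the bundle of lines in $F$. We use the
Poincar\'e-Lelong formula $dd^c\log|f|^2=[\Div f]$ on reduced spaces of
pure dimension. If the holomorphic function $f$ is not constant on any
irreducible component, then $\log|f-s|\to\log|f|$ in $L^1_{loc}$, as one
sees on a desingularization, and so
\begin{equation}\label{fibres}
[\Div(f-s)]\to[\Div f],\qquad s\to0.
\end{equation}

\subsection{Generalized cycles}
Let $X$ be a reduced analytic space. The group $\GZ(X)$ consists of the
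locally finite $\Z$-linear combinations of currents $\tau_*\alpha$, where
$\tau\colon W\to X$ is proper and holomorphic, $W$ is reduced and
irreducible, and $\alpha$ is a product of components of Chern forms
$\hat c(F)$ of Hermitian bundles on $W$. Its quotient $\B(X)$ is obtained by
annihilating the locally finite combinations of currents
\begin{equation}\label{null}
\tau_*(\beta\w\alpha),
\end{equation}
where $\beta$ is a component of $\hat c(F)-\hat c(F')\w\hat c(F'')$ for an
exact sequence $0\to F'\to F\to F''\to0$ of Hermitian bundles on $W$. (By
Hironaka's theorem, requiring $W$ to be smooth gives the same groups.) Both
groups are graded by dimension and contain the cycles.

Proper direct images, restrictions to open sets, products
$\mu_1\times\mu_2$, and multiplication by Chern forms descend to $\B$. The
last operation is written $c(F)\w\mu$; it does not depend on the metric and
satisfies the Whitney formula. The Zariski support $|\mu|$ is the smallest
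analytic set outside which some representative of $\mu$ vanishes. For a
subvariety $Z\subset X$, the direct image identifies $\B(Z)$ with the group
of classes with $|\mu|\subset Z$. See \cite[Sections~3 and 4]{aeswy1} and
\cite[Section~2.3]{aeswy2}.

\subsection{Multiplicities and local intersection numbers}
For a tuple $\sigma$ of holomorphic functions with zero set $Z$, and
$\mu\in\GZ(X)$, one puts
\begin{equation}\label{MA}
M_k^\sigma\w\mu=\one_Z\lim_{\varepsilon\to0}
\big(dd^c\log(|\sigma|^2+\varepsilon)\big)^k\w\mu .
\end{equation}
If $\sigma$ generates the maximal ideal at $a$ and $k=\dim\mu$, this
current is $\mult_a\mu\cdot[a]$. The integer $\mult_a\mu$ is unchanged by
embeddings and depends only on the class of $\mu$ in $\B(U)$, for any
neighborhood $U$ of $a$, \cite[Section~6]{aeswy1}.

Let $j\colon Y\to Y\times Y$ be the embedding onto the diagonal $\Delta$,
and let $x$ and $y$ be two copies of a coordinate system at $a\in Y$. For
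classes of pure dimension the local intersection numbers are
\begin{equation}\label{eps}
\epsilon_\ell(\mu_1,\mu_2,a)=
\mult_{j(a)}\big(M^{x-y}_{d-\ell}\w(\mu_1\times\mu_2)\big),
\end{equation}
and they are extended bilinearly. For cycles these are Tworzewski's
numbers, \cite{aswy}.

\subsection{Effective classes}\label{effective}
A class is effective if it has a strongly positive representative, see
\cite[Section~III.1]{Dem}. We use only that positivity is preserved by
products $\mu_1\times\mu_2$, direct images, pullbacks under submersions,
weak limits, and multiplication by characteristic functions and by
semipositive $(1,1)$-forms. The same is true of the intermediate, Hermitian,
notion of positivity, so our proof applies to it as well. For weak
positivity only the first property fails. Thus Theorem~\ref{main2}~(iv)
holds in the weak sense whenever $\mu_1\times\mu_2$ is weakly positive, for
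instance if one factor is weakly and the other strongly positive.

\subsection{The Chow class and its image in $\widehat H^{*,*}(V)$}
\label{chow}
The group $\widehat H^{*,*}(X)$ consists of the closed currents of order $0$
modulo those of the form $dR$ with $R$ of order $0$. A class in $\B(X)$ or
in the Chow group is mapped to the class of any of its representatives. This
makes sense for the Chow group because, by the Poincar\'e-Lelong formula,
a cycle that is rationally equivalent to $0$ is of the form $dR$.

Let $\mu_1,\mu_2$ be cycles of pure dimension on $Y$, write
$\mu_1\times\mu_2=\sum m_rW_r$, and let $p\colon\Pk(TY\oplus\C)\to Y$ be the
projection. The exceptional divisor of the blowup of $W_r\times\Pk^1$ along
the ideal of $\Delta\times\{0\}$ is the projective completion
$\overline C_r\subset\Pk(TY\oplus\C)$ of the normal cone of $W_r\cap\Delta$
in $W_r$, \cite[Section~5.1]{Fult}. So $\overline C=\sum m_r[\overline C_r]$
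is a $d$-cycle on $p^{-1}V$. By definition, a $\rho$-cycle $\gamma$ on $V$
represents $\mu_1\cdot_Y\mu_2$ if $\overline C$ and $p^*\gamma$ are
rationally equivalent on $TY|_V$. This means that
\begin{equation}\label{FM}
\overline C\sim p^*\gamma+\gamma_\infty\quad\text{on } p^{-1}V
\end{equation}
for a cycle $\gamma_\infty$ in the hyperplane at infinity $\Pk(TY)$, see
\cite[Proposition~1.8, Sections~6.1 and 8.1]{Fult}. If $Y$ is not algebraic
there need not be such a $\gamma$, and Theorem~\ref{main1}~(iv) refers to
the cases where the Chow class is defined; see also Remark~\ref{recipe}.

If the intersection is proper, then $\dim p^{-1}V=d$. Hence
$\overline C=p^*\gamma$ for a unique cycle $\gamma$, and this $\gamma$ is the
intersection cycle, \cite[Section~7.1]{Fult}.

\section{Specialization to the diagonal}\label{spec}

Fix a line bundle $L\to Y$. For Theorem~\ref{main1} only the trivial bundle
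is needed, and then $J=Y\times Y\times\Pk^1$ below. Consider the
$\Pk^1$-bundle
$$
q\colon J=\big\{(x,y,[u:v]);\ 0\ne(u,v)\in L^*_x\oplus L^*_y\big\}
\to Y\times Y
$$
and its submanifold $\delta=\{x=y,\ u=v\}\simeq Y$, with normal bundle $N$.
Let $\pi\colon\widetilde J\to J$ be the blowup along $\delta$, let
$p\colon E=\Pk(N)\to Y$ be the exceptional divisor, and let $\zeta$ be the
first Chern class of $\Ok_E(1)=\Ok(-E)|_E$.

By a \emph{chart} we mean a coordinate neighborhood $U\subset Y$ together
with a trivialization of $L|_U$. Over $U\times U$ we use the fiber
coordinate $t=(u-v)/(u+v)$. Then $\delta=\{x=y,\ t=0\}$, and the part of
$\widetilde J$ over $U\times U$ where $t\neq\infty$ is
$$
\Omega=\big\{(x,y,t,[\xi_0:\dots:\xi_n])\in U\times U\times\C\times\Pk^n;\
(t,x-y)\in\C\xi\big\}.
$$
We have $E\cap\Omega=p^{-1}U=U\times\Pk^n$, and there $\zeta$ is represented
by the Fubini-Study form $\omega=dd^c\log|\xi|^2$. Let
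$b\colon\Omega\to U\times U$ be the projection. For $s\ne0$ it has the section
$$
\iota_s(x,y)=(x,y,s,[s:x-y]).
$$

Let $\tau\colon W\to Y\times Y$ be proper, with $W$ irreducible. Pull back
the bundle $J$ to $W$, and let $\widetilde W$ be the blowup of the total
space along the pullback of the ideal of $\delta$. The center meets each
fiber in at most one point, so this is a modification. We get a proper
mapping $\tilde\tau\colon\widetilde W\to\widetilde J$ and a Cartier divisor
$D=\tilde\tau^*E$. For $\mu=\sum m_r(\tau_r)_*\alpha_r\in\GZ_d(Y\times Y)$ we
put, suppressing pullbacks of forms,
\begin{equation}\label{theta}
\Theta(\mu)=\sum m_r(\tilde\tau_r)_*\big([D_r]\w\alpha_r\big)\in\GZ_d(E).
\end{equation}
The next lemma shows in particular that $\Theta(\mu)$ depends only on the
current $\mu$.

\begin{lma}\label{key}
Over any chart the limit $T=\lim_{s\to0}(\iota_s)_*\mu$ exists and has order
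$0$, and $\Theta(\mu)=\one_ET$ in $\Omega$.
\end{lma}

\begin{proof}
We may assume that $\mu=\tau_*\alpha$, and we work in
$\tilde\tau^{-1}\Omega$. For $s\ne0$ the divisor of $t-s$ is
$W\times\{s\}$. By \eqref{fibres},
$$
(\iota_s)_*\mu=\tilde\tau_*\big([\Div(t-s)]\w\alpha\big)\to
\tilde\tau_*\big([\Div t]\w\alpha\big).
$$
It remains to see that $\one_{|D|}[\Div t]=[D]$. Where $\xi_0\ne0$ we have
$D=\Div t$, so it is enough to check that no component of $D$ lies in
$\{\xi_0=0\}$.

Let $\sigma=\tau^*(x-y)$, consider the open set $\{\xi_k\ne0\}$ for some
$k\ge1$, and put $z=\xi_0/\xi_k$. There $t=z\sigma_k$ and $D=\Div\sigma_k$,
and $\widetilde W$ is the closure of the set given by $\sigma_k\ne0$ and
$\xi_m/\xi_k=\sigma_m/\sigma_k$ for $1\le m\le n$. These conditions do not
involve $z$. Hence $\widetilde W$ and $D$ are products with the $z$-line in
this open set, and $z$ does not vanish identically on any component of $D$.
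\end{proof}

\begin{prop}\label{props}
The mapping $\Theta$ induces a homomorphism $\B_d(Y\times Y)\to\B_d(E)$.
For $\mu\in\GZ_d(Y\times Y)$ and $\mu_1,\mu_2\in\GZ(Y)$ we have:

\smallskip\noindent
(a) $\Theta(\mu_1\times\mu_2)=\Theta(\mu_2\times\mu_1)$, and this current
vanishes outside $p^{-1}(\supp\mu_1\cap\supp\mu_2)$.

\smallskip\noindent
(b) If $\mu$ is positive, then so is $\Theta(\mu)$.

\smallskip\noindent
(c) Over any chart,
$M_k^{x-y}\w\mu=j_*p_*\big(\omega^k\w\Theta(\mu)\big)$ for all $k\ge0$.

\smallskip\noindent
(d) Let $\mu_1,\mu_2$ be cycles of pure dimension. If $L$ is trivial, then
$\Theta(\mu_1\times\mu_2)=\overline C$. If the intersection is proper, then
$\Theta(\mu_1\times\mu_2)=p^*(\mu_1\cdot_Y\mu_2)$ for any $L$.
\end{prop}

\begin{proof}
The current \eqref{null} is sent to $\tilde\tau_*([D]\w\beta\w\alpha)$. This
is a combination of currents of the same kind, one for each component of
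$D$, so $\Theta$ descends to $\B$.

The claim about supports and (b) are immediate from Lemma~\ref{key}. The
involution $(x,y,t,[\xi])\mapsto(y,x,-t,[\xi])$ of $\Omega$ takes
$(\iota_s)_*(\mu_1\times\mu_2)$ to $(\iota_{-s})_*(\mu_2\times\mu_1)$ and is
the identity on $E$. This completes (a).

For (c), note that $\iota_s^*\omega=dd^c\log(|x-y|^2+|s|^2)$, that $\omega$ is
smooth on $\Omega$, and that $b$ is proper on $\{|t|\le1\}$. Therefore
$$
\big(dd^c\log(|x-y|^2+|s|^2)\big)^k\w\mu=
b_*\big(\omega^k\w(\iota_s)_*\mu\big)\to b_*(\omega^k\w T),\qquad s\to0.
$$
The current $T$ has support in $\{t=0\}$, which meets $b^{-1}\Delta$ exactly
in $E\cap\Omega$. Multiplying the limit by $\one_\Delta$ thus gives
$b_*(\omega^k\w\one_ET)$, and $b=j\circ p$ on $E$.

The first claim in (d) is \eqref{theta} with $\alpha_r=1$ and $\tau_r$ the
inclusions of the $W_r$. The second is an identity of currents, so it can be
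checked over a chart, where it follows from the first and
Section~\ref{chow}.
\end{proof}

From now on we write $\Theta$ for $\Theta(\mu_1\times\mu_2)$.

\section{The $\di$-product}\label{disec}

In this section $L$ is trivial, so that $N=TY\oplus\C$. Let
$Q=p^*N/\Ok_E(-1)$, a bundle of rank $n$ on $E$.

\begin{df}
For $\mu_1,\mu_2\in\B(Y)$ we put $\mu_1\di\mu_2=p_*\big(c(Q)\w\Theta\big)$.
\end{df}

By the Whitney formula $c(Q)=p^*c(TY)/(1-\zeta)$, and so
\begin{equation}\label{whitney}
\mu_1\di\mu_2=c(TY)\w\sum_{k\ge0}p_*(\zeta^k\w\Theta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main1}]
The product is bilinear, so we may assume that $\mu_1$ and $\mu_2$ have
pure dimension. Commutativity and (i) follow from
Proposition~\ref{props}~(a), applied to representatives that vanish outside
$|\mu_1|$ and $|\mu_2|$.

Over a chart $U$ the bundle $TY$ is trivial. By \eqref{whitney}, the image of
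$(\mu_1\di\mu_2)_\ell$ in $\B(U)$ is therefore the class of
$p_*(\omega^{d-\ell}\w\Theta)$. Now (ii) follows from
Proposition~\ref{props}~(c) and \eqref{eps}.

Give $N=TY\oplus\C$ the orthogonal sum of any metric and the flat one, and
give $Q$ the quotient metric. Both the rank of $Q$ and the fiber dimension of
$p$ equal $n$, and $c_n(Q)=\zeta^n$ on each fiber. Hence
\begin{equation}\label{unit}
p_*\hat c(Q)=p_*\hat c_n(Q)=1.
\end{equation}
For properly intersecting cycles $\Theta=p^*(\mu_1\cdot_Y\mu_2)$ by
Proposition~\ref{props}~(d), so \eqref{unit} gives (iii).

Finally, let $\gamma$ represent the Chow class. By
Proposition~\ref{props}~(d) and \eqref{FM},
$\Theta=p^*\gamma+\gamma_\infty+dR$ for a current $R$ of order $0$ on
$p^{-1}V$. Over $\Pk(TY)$ the Hermitian bundle
$Q=(p^*TY/\Ok_E(-1))\oplus\C$ has a flat summand, so
$\hat c_n(Q)\w\gamma_\infty=0$. Thus $(\mu_1\di\mu_2)_\rho$ is represented on
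$V$ by
$$
p_*\big(\hat c_n(Q)\w\Theta\big)=\gamma+d\,p_*\big(\hat c_n(Q)\w R\big),
$$
which proves (iv).
\end{proof}

\begin{remark}\label{recipe}
The Chow class can also be defined as the $\rho$-dimensional part of
$c(TY)\cap\sum_kp_*(\zeta^k\cap\overline C)$, where the sum is Fulton's Segre
class. For algebraic $Y$ the two definitions agree,
\cite[Proposition~6.1]{Fult}. For any $Y$, (iv) holds with the second one
too, whenever it makes sense. Indeed, the expression is built from direct
images, pullbacks to projective bundles, and intersections with divisors of
meromorphic sections of line bundles. By the Poincar\'e-Lelong formula the
last operation becomes multiplication by the first Chern form in
$\widehat H^{*,*}$. The expression therefore has the same image as
\eqref{whitney}.
\end{remark}

\begin{remark}
Our product is the one in \cite{asw}. To see this, fix a metric $|\cdot|_x$
on $TY$ and measure $x-y$ with it. The proof of
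Proposition~\ref{props}~(c) goes through with $\omega$ replaced by
$dd^c\log(|\xi_0|^2+|(\xi_1,\dots,\xi_n)|_x^2)$, whose restriction to $E$ is a
globally defined Chern form of $\Ok_E(1)$. Hence the sum in \eqref{whitney}
is the Segre class that is obtained by gluing in \cite[Section~3]{asw}, and
\eqref{whitney} is the definition given there.
\end{remark}

\section{The $\bl$-product}\label{blsec}

Let us recall the product $\bullet$ from \cite[Section~6]{aeswy2}. For
$(\Pk^M,\Ok(1))$ the manifold $J$ is the blowup of $\Pk^{2M+1}_{[u:v]}$ along
$\{u=0\}\cup\{v=0\}$. The join $\nu_1\times_J\nu_2$ of two generalized cycles
on $\Pk^M$ is the direct image in $\Pk^{2M+1}$ of $q^*(\nu_1\times\nu_2)$.
With $j'[u]=[u:u]$ and $\eta=u-v$, the product is defined by
\begin{equation}\label{bullet}
j'_*(\nu_1\bullet\nu_2)=\sum_{k}M_k^\eta\w(\nu_1\times_J\nu_2),
\end{equation}
where the right hand side is computed by \eqref{MA} in local frames of
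$\Ok(1)$.

Now let $i\colon Y\to\Pk^M$ and $L$ be as in Theorem~\ref{main2}, and apply
Section~\ref{spec} to this $L$. Since $L_x^*\subset\C^{M+1}$, we have a
mapping $\phi=[u:v]\colon\widetilde J\to\Pk^{2M+1}$, and $\phi=j'\circ i\circ p$
on $E$. Let $H=\phi^*\Ok(1)$ and let $h$ be the pullback of the Fubini-Study
form under $\phi$.

On $J$ the tuple $\eta$ generates the ideal of $\delta$. Its zero set is
$\delta$ since $i$ is injective. Near a point of $\delta$ we may write
$i=[1:f]$, $u=(1+t)(1,f(x))$ and $v=(1-t)(1,f(y))$. Then $\eta$ generates the
ideal $(t,f(x)-f(y))$, which is $(t,x-y)$ since $f$ is an immersion.

It follows that $\phi^*\eta$ is the canonical section of $\Ok(E)$ times a
tuple $\eta'$ of sections of $H\otimes\Ok(-E)$ without common zeros. Let
$g\ge0$ be the pullback of the Fubini-Study form under
$[\eta']\colon\widetilde J\to\Pk^M$. Then $h-g$ is a Chern form of $\Ok(E)$.
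On $E$, the form $h$ represents $p^*c_1(L)$ and $g$ represents
$\zeta+p^*c_1(L)$.

Given representatives of $\mu_1$ and $\mu_2$, write
$\mu=\mu_1\times\mu_2=\sum m_r(\tau_r)_*\alpha_r$ and put
$\tilde\mu=\sum m_r(\tilde\tau_r)_*\alpha_r$. Then $\one_E\tilde\mu=0$ and
$\pi_*\tilde\mu=q^*\mu$. Since $J$ is the restriction to $Y\times Y$ of the
corresponding bundle over $\Pk^M\times\Pk^M$, we get
\begin{equation}\label{join}
i_*\mu_1\times_Ji_*\mu_2=\phi_*\tilde\mu .
\end{equation}

\begin{prop}\label{formula}
The class $\mu_1\bl\mu_2$ is represented by $\sum_{k\ge0}p_*(g^k\w\Theta)$.
Thus
\begin{equation}\label{blformula}
\mu_1\bl\mu_2=\sum_{k\ge0}p_*\big((\zeta+p^*c_1(L))^k\w\Theta\big).
\end{equation}
\end{prop}

The proof is the standard computation of $M^\sigma$ for a principal ideal,
cf.~\cite[Section~5]{aeswy1}. We carry it out with a device from \cite{abw}.

\begin{proof}
Consider one term $\tau_*\alpha$ of $\mu$. Express $\eta$ in a local frame and
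let $\sigma$ be its pullback to $\widetilde W$, so that
$dd^c\log|\sigma|^2=[D]+g$. Put
$$
F_\varepsilon(w)=\int_1^w\frac{r^k\,dr}{(r+\varepsilon)^{k+1}},\qquad
\chi=\frac{|\sigma|^2}{|\sigma|^2+\varepsilon},\qquad
\lambda=d^c\log|\sigma|^2 .
$$
Outside $D$ we have $d\lambda=g$,
$d^c\log(|\sigma|^2+\varepsilon)=\chi\lambda$, and
$d^cF_\varepsilon(|\sigma|^2)=\chi^{k+1}\lambda$. Since $\lambda\w\lambda=0$,
$$
\big(dd^c\log(|\sigma|^2+\varepsilon)\big)^{k+1}
=(d\chi\w\lambda+\chi g)^{k+1}
=dd^cF_\varepsilon(|\sigma|^2)\w g^k .
$$
The outer terms are smooth, so they agree across $D$. Moreover
$F_\varepsilon(w)\to\log w$ and $|F_\varepsilon(w)|\le|\log w|$, so by dominated
convergence their limit is $([D]+g)\w g^k$. Hence
$M_{k+1}^\sigma\w\alpha=[D]\w g^k\w\alpha$, and clearly $M_0^\sigma\w\alpha=0$.

By the projection formula, \eqref{MA} commutes with proper direct images. In
view of \eqref{join} and \eqref{theta},
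$$
M_{k+1}^\eta\w(i_*\mu_1\times_Ji_*\mu_2)=\phi_*(g^k\w\Theta)
=j'_*i_*p_*(g^k\w\Theta).
$$
The proposition now follows from \eqref{bullet}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The right hand side of \eqref{blformula} is bilinear and does not involve
$i$. Together with Proposition~\ref{props}~(a) this gives (i) and (ii). We may
now assume that $\mu_1$ and $\mu_2$ have pure dimension.

Over a chart $U$ the bundle $L$ is trivial, so the image of
$(\mu_1\bl\mu_2)_\ell$ in $\B(U)$ is the class of
$p_*(\omega^{d-\ell}\w\Theta)$. Thus (iii) follows from
Proposition~\ref{props}~(c) and \eqref{eps}.

For properly intersecting cycles $\Theta=p^*\gamma$ with
$\gamma=\mu_1\cdot_Y\mu_2$. Since $p_*g^k$ is $0$ for $k<n$ and $1$ for $k=n$,
$$
\mu_1\bl\mu_2=\gamma+\sum_{k>n}p_*(g^k)\w\gamma .
$$
The terms in the sum have dimension $\ell<\rho$. By (iii) their multiplicities
are the numbers $\epsilon_\ell$, which vanish by Theorem~\ref{main1}~(ii) and
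(iii). This proves (v).

It remains to prove (iv). Choose positive representatives of $\mu_1$ and
$\mu_2$. Then $\mu$ is positive, hence so are $\Theta$ and $p_*(g^k\w\Theta)$,
and the product is effective. On each compact space $\widetilde W_r$ the current
$[D_r]$ is cohomologous to $h-g$. Therefore
\begin{align*}
\deg_L(\mu_1\bl\mu_2)&=\sum_{k=0}^d\int_E h^{d-k}\w g^k\w\Theta
=\sum_{k=0}^d\int_{\widetilde J}h^{d-k}\w g^k\w(h-g)\w\tilde\mu\\
&=\int_{\widetilde J}h^{d+1}\w\tilde\mu-\int_{\widetilde J}g^{d+1}\w\tilde\mu .
\end{align*}
The last integral is nonnegative, because $\tilde\mu$ has no mass on $E$ and
equals $q^*\mu$ outside $E$. Let $L_1$ and $L_2$ be the pullbacks of $L$ to
$Y\times Y$ from the two factors. The form $h$ comes from a Chern form of
$\Ok(1)$ on $J=\Pk(L_1^*\oplus L_2^*)$, so $q_*h^{d+1}$ represents the part of
degree $d$ of $1/c(L_1^*\oplus L_2^*)$. Thus
$$
\int_{\widetilde J}h^{d+1}\w\tilde\mu
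=\sum_{k=0}^d\int_{Y\times Y}c_1(L_1)^k\w c_1(L_2)^{d-k}\w(\mu_1\times\mu_2)
=\deg_L\mu_1\cdot\deg_L\mu_2 ,
$$
since only $k=\dim\mu_1$ contributes. This gives the inequality.
\end{proof}

Since $g^{M+1}=0$, the same computation gives the B\'ezout equality of
\cite{aeswy2,asw} when $d\ge M$, whether or not the factors are effective.

\section{Examples}\label{examples}

The first example confirms that $\bl$ really varies with $L$.

\begin{ex}
Let $Y$ be a compact curve of genus $e$ and let $\mu_1=\mu_2=Y$, so that
$\Theta=[E]$. The inclusions $\delta\subset q^{-1}\Delta=Y\times\Pk^1\subset J$
give an exact sequence $0\to\Ok\to N\to TY\to0$. By \eqref{blformula},
$$
Y\bl Y=Y+\big(2c_1(L)-c_1(TY)\big)\w Y,
$$
and the second term has degree $2\deg L+2e-2$. For a smooth plane curve of
degree $m$ the total degree is $m+2m+m(m-3)=m^2$, as it should be.
\end{ex}

The second example explains our convention on positivity. It adapts the nef
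classes with negative product found by Debarre, Ein, Lazarsfeld and Voisin,
\cite[Section~2]{DELV}.

\begin{ex}\label{weak}
Let $Y=(\C/\Z[\sqrt{-1}])^4$. The cone of weakly positive constant
$(2,2)$-forms on $\C^4$ has nonempty interior, and it is strictly larger than
its dual cone, which consists of the strongly positive forms,
\cite[Section~III.1]{Dem}. Hence there are weakly positive constant forms
$\alpha_1,\alpha_2$ with $\alpha_1\w\alpha_2<0$.

The constant first Chern forms on $Y$ form a lattice of full rank in the space
of constant real $(1,1)$-forms, so their products span the constant real
$(2,2)$-forms. After a small perturbation and multiplication by a positive
integer, we may therefore assume that $\alpha_1$ and $\alpha_2$ are
$\Z$-linear combinations of such products. They then belong to $\GZ_2(Y)$.

In \eqref{theta} we can take $W_r=Y\times Y$ and $D_r=E$, so
$\Theta=p^*(\alpha_1\w\alpha_2)$. By Proposition~\ref{formula},
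$\alpha_1\bl\alpha_2=\alpha_1\w\alpha_2$ for every very ample $L$. This class has
negative degree, so it is not effective in any sense.
\end{ex}

\end{document}
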